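\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\Ba}{\mathcal{B}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Optimal isoperimetric upper bounds for all eigenvalues of discrete Steklov problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Steklov problem on finite graphs with boundary inside a Cayley graph with polynomial growth of order $D$. We determine, up to a constant depending only on the Cayley graph, how large the $k$-th eigenvalue can be when the numbers of vertices and of boundary vertices are prescribed. This is done for arbitrary subgraphs and, if $D\geq2$, for subgraphs induced by a set $\Omega$ of vertices. For the latter we obtain $\sigma_k\leq Ck^{1/(D-1)}|\Omega|^{-1/D}$ and $\sigma_k\leq Ck^{\gamma}|\delta\Omega|^{-1/(D-1)}$ with $\gamma=\frac{D^2-2}{D(D-1)^2}$. Both exponents of $k$ are optimal in every such Cayley graph. This improves results of Perrin and of Tschanz. The same exponents are optimal for Euclidean domains. In particular, the bound in terms of the boundary that Weyl's law suggests is false for all $D\geq3$.
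\end{abstract}

\section{Introduction}

The Steklov eigenvalues $0=\sigma_0<\sigma_1\leq\sigma_2\leq\cdots$ of a smooth bounded domain $\Omega\subset\R^D$ are the numbers $\sigma$ for which some non-zero harmonic function satisfies $\partial u/\partial n=\sigma u$ on $\partial\Omega$. At fixed volume, $\sigma_1$ is largest for the ball \cite{Brock}. For the whole spectrum, Colbois, El Soufi and Girouard \cite[Theorem 2.2]{CEG} proved
\begin{equation}\label{CEG}
\sigma_k(\Omega)\leq C(D)\,\frac{k^{2/D}|\Omega|^{(D-2)/D}}{|\partial\Omega|},
\end{equation}
and hence $\sigma_k|\partial\Omega|^{1/(D-1)}\leq C(D)k^{2/D}$. For a fixed domain, Weyl's law says that $\sigma_k$ grows only like $k^{1/(D-1)}$, and it is asked in \cite[Section 4]{GP} whether the last inequality holds with this smaller exponent. Bounds with the Weyl exponent whose constants depend on finer geometry of the boundary are given in \cite{PS}. We refer to \cite{CGGS} for a survey.

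Our main subject is the corresponding problem on graphs, in the setting of \cite{HHW,Perrin}.

\begin{definition}
A \emph{graph with boundary} $(\Gamma',B)$ consists of a finite connected simple graph $\Gamma'=(V',E')$ and a non-empty set $B\subset V'$ of pairwise non-adjacent vertices. Put $\triangle f(x)=\sum_{y\sim x}(f(x)-f(y))$. The \emph{Steklov eigenvalues} $0=\sigma_0<\sigma_1\leq\dots\leq\sigma_{|B|-1}$ are the numbers $\sigma$, counted with multiplicity, for which some $f\neq0$ satisfies $\triangle f=0$ on $V'\setminus B$ and $\triangle f=\sigma f$ on $B$.
\end{definition}

\begin{definition}
We call $(\Gamma',B)$ \emph{included} in a graph $\Gamma=(V,E)$ when $V'\subset V$ and $E'\subset E$. For $\Omega\subset V$, let $\delta\Omega$ be the set of vertices outside $\Omega$ with a neighbour in $\Omega$. If $\Omega$ is finite and connected, the graph with boundary \emph{induced} by $\Omega$ has vertex set $\Omega\cup\delta\Omega$ and boundary $\delta\Omega$, and its edges are the edges of $\Gamma$ that meet $\Omega$. Its eigenvalues are written $\sigma_k(\Omega)$.
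\end{definition}

Let $\Gamma$ be a Cayley graph with polynomial growth of order $D$. Perrin \cite[Theorem 1]{Perrin} showed that included graphs satisfy $\sigma_1\leq C/|B|$ if $D\leq2$, and $\sigma_1\leq C|V'|^{(D-2)/D}/|B|$ if $D\geq2$. For $D\geq 2$ she deduced that $\sigma_1(\Omega)$ is at most $C|\delta\Omega|^{-1/(D-1)}$ and at most $C|\Omega|^{-1/D}$; the second bound had been found for $\Z^D$ by Han and Hua \cite{HH}. Higher eigenvalues were treated by Tschanz \cite{Tschanz}, who passed through an auxiliary manifold to obtain
\begin{equation}\label{Tsch}
\sigma_k(\Omega)\leq C\,\frac{k^{(D+2)/D}}{|\delta\Omega|^{1/(D-1)}}.
\end{equation}
For the standard grid $\Z^2$, the bound $\sigma_k\leq Ck/|B|$ follows from the results of Zhan and Zhou \cite{ZZ} on graphs of bounded genus.

We find the exact order of the extremal eigenvalues in all parameters at once. For included graphs it is
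\[
\Phi(k,n,b):=\begin{cases}(k/b)^{2/D}&\text{if }D\leq2,\\[1mm]
\min\Bigl\{1,\ \dfrac{k^{2/D}n^{(D-2)/D}}{b}\Bigr\}&\text{if }D\geq3.\end{cases}
\]

\begin{theorem}\label{thm1}
For every Cayley graph $\Gamma$ with polynomial growth of order $D\geq1$ there is a constant $C=C(\Gamma)$ with the following properties.
\begin{enumerate}
\item[(i)] Every graph with boundary included in $\Gamma$ satisfies
\[\sigma_k(\Gamma',B)\leq C\,\Phi(k,|V'|,|B|)\qquad(1\leq k<|B|).\]
\item[(ii)] For all integers $b\geq2$ and $n\geq Cb$, some graph with boundary included in $\Gamma$ has $|V'|=n$, $|B|=b$ and $\sigma_k\geq C^{-1}\Phi(k,n,b)$ for all $1\leq k<b$.
\end{enumerate}
\end{theorem}

For $k=1$, part (i) recovers Perrin's theorem when $D\geq 2$ and replaces $1/|B|$ by $1/|B|^2$ when $D=1$.

Induced graphs obey one more constraint, which is not visible at $k=1$. For $D\geq2$, put
\[
\Psi(k,v,b):=\min\Bigl\{1,\ \frac{k^{2/D}v^{(D-2)/D}}{b},\ \frac{k^{1/(D-1)}}{v^{1/D}}\Bigr\}.
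\]

\begin{theorem}\label{thm2}
For every Cayley graph $\Gamma$ with polynomial growth of order $D\geq2$ there is a constant $C=C(\Gamma)$ with the following properties.
\begin{enumerate}
\item[(i)] Every finite connected set $\Omega$ of vertices satisfies
\[\sigma_k(\Omega)\leq C\,\Psi(k,|\Omega|,|\delta\Omega|)\qquad(1\leq k<|\delta\Omega|).\]
\item[(ii)] For all real $v\geq1$ and $v^{(D-1)/D}\leq b\leq v$, some connected set $\Omega$ has $v\leq|\Omega|\leq Cv$, $b\leq|\delta\Omega|\leq Cb$ and $\sigma_k(\Omega)\geq C^{-1}\Psi(k,v,b)$ for all $1\leq k<|\delta\Omega|$.
\end{enumerate}
\end{theorem}

Up to constant factors, the range in (ii) contains all possible pairs $(|\Omega|,|\delta\Omega|)$, by the isoperimetric inequality and the bound on the degree. Optimizing over one of the two sizes gives two corollaries. In them $D\geq2$, the set $\Omega$ is finite and connected, and $\asymp$ means equality up to factors depending only on $\Gamma$.

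\begin{cor}\label{cor1}
Let $\gamma:=\frac{D^2-2}{D(D-1)^2}$. For all integers $1\leq k<b$,
\[
\sup\{\sigma_k(\Omega):|\delta\Omega|\geq b\}\asymp\min\Bigl\{1,\ \frac{k^{\gamma}}{b^{1/(D-1)}}\Bigr\}.
\]
\end{cor}

\begin{cor}\label{cor2}
For all integers $k,v\geq1$,
\[
\sup\{\sigma_k(\Omega):|\Omega|\geq v,\ |\delta\Omega|>k\}\asymp\min\Bigl\{1,\ \frac{k^{1/(D-1)}}{v^{1/D}}\Bigr\}.
\]
\end{cor}

Thus the exponent in \eqref{Tsch} drops from $5/3$ to $7/12$ for $\Z^3$, and from $3/2$ to $7/18$ for the discrete Heisenberg group, where $D=4$. For every $D\geq3$ we have $\frac1{D-1}<\gamma<\frac2D$. The Weyl exponent is therefore correct under a constraint on the volume, and incorrect under a constraint on the boundary. The same holds in Euclidean space, which answers the question from \cite{GP} in the negative.

\begin{theorem}\label{thm3}
Let $D\geq2$. There is $C=C(D)$ such that every smooth bounded domain $\Omega\subset\R^D$ satisfies, for all $k\geq1$,
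\[
\sigma_k(\Omega)|\Omega|^{1/D}\leq Ck^{1/(D-1)},\qquad \sigma_k(\Omega)|\partial\Omega|^{1/(D-1)}\leq Ck^{\gamma}.
\]
For every $k$, each of these bounds is attained by some domain, up to a factor depending only on $D$.
\end{theorem}

Several ideas in the proofs come from earlier work. For $D\geq2$, Theorem \ref{thm1}(i) is the discrete form of \eqref{CEG}, and as in \cite{CEG} it rests on the decomposition of Grigor'yan, Netrusov and Yau \cite{GNY}. For the third term of $\Psi$ we place test functions on balls that meet both $\Omega$ and its complement substantially. Such test functions are used by Gu and Wan \cite{GW}, building on \cite{BBG}, for bounds in terms of the diameter. What we add is a count of these balls, obtained from the isoperimetric inequality for a smoothed copy of $\Omega$. The extremal examples are perforated sets, in the spirit of Girouard, Henrot and Lagac\'e \cite{GHL}. A general group has no obvious substitute for a cube, so the set that we perforate is a minimizer of an isoperimetric ratio. Le Coz and Gournay \cite{LG} used minimizers of this kind to find subgraphs with large Cheeger constant. We do not determine the best constants.

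\section{Cayley graphs of groups with polynomial growth}

From now on, $\Gamma=(V,E)$ is the Cayley graph of a group $G=V$ with identity $o$, for a finite symmetric generating set $S\not\ni o$. Its edges are the pairs $\{x,xs\}$ with $s\in S$, and its degree is $d=|S|$. We write $\Ba(x,r)$ for the closed ball, $\beta(r)$ for its cardinality, and $N_r(A)=\bigcup_{x\in A}\Ba(x,r)$. Polynomial growth of order $D$ means that
\[
\beta(r)\asymp(1+r)^D\qquad(r\geq0).
\]
The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $\Gamma$.

A set is \emph{$r$-separated} if its points are at mutual distance greater than $r$. An \emph{$r$-net} of $A$ is a maximal $r$-separated subset $Z\subset A$. The balls of radius $r$ around $Z$ cover $A$, and those of radius $r/2$ are disjoint. For $r\geq1$, the balls of radius $2r$ around an $r$-separated set have bounded overlap, by comparison of volumes.

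Let $E(A,A')$ be the set of edges joining $A$ to $A'$, and let $P(A)=|E(A,V\setminus A)|$. For an edge $\{x,y\}$ we write $|\nabla f|=|f(x)-f(y)|$, and we put
\[
\|f\|_A^2=\sum_{x\in A}f(x)^2,\qquad \En_A(f)=\sum_{E(A,A)}|\nabla f|^2 .
\]
The isoperimetric inequality of Coulhon and Saloff-Coste \cite[Th\'eor\`eme 1]{CSC} gives, for finite non-empty $A$,
\begin{equation}\label{iso}
|A|^{(D-1)/D}\lesssim|\delta A|\leq P(A)\leq d\,|\delta A|.
\end{equation}

The next lemma is standard. We write $f_{x,r}$ for the mean of $f$ on $\Ba(x,r)$.

\begin{lemma}\label{poinc}
Let $r\geq1$.
\begin{enumerate}
\item[(a)] If $A$ is finite, then $\sum_{x\in V}|(1_A)_{x,r}-1_A(x)|\leq2rP(A)$.
\item[(b)] For $p\in\{1,2\}$,
\[\sum_{\Ba(x,r)}|f-f_{x,r}|^p\lesssim r^p\sum_{E(\Ba(x,2r),\Ba(x,2r))}|\nabla f|^p.\]
\item[(c)] If $\Ba(x,r)$ contains at least $t$ points of $A$ and at least $t$ points outside $A$, then $\Ba(x,2r)$ contains $\gtrsim t/r$ edges of $E(A,V\setminus A)$.
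\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in S$ we have $\sum_x|1_A(xs)-1_A(x)|\leq2P(A)$. So for $g\in\Ba(o,r)$ we have $\sum_x|1_A(xg)-1_A(x)|\leq2rP(A)$. Averaging over $g$ gives (a).

The left side of (b) is at most $\beta(r)^{-1}\sum|f(y)-f(z)|^p$, summed over $y,z\in\Ba(x,r)$. Fix a shortest word for each $g\in\Ba(o,2r)$. If $z=yg$, this word gives a geodesic from $y$ to $z$, which stays in $\Ba(x,2r)$. For fixed $g$ and a fixed position in the word, each edge occurs for at most two values of $y$. Hence (b) holds with the factor $2(2r)^p\beta(2r)/\beta(r)$. Part (c) is (b) for $p=1$ and $f=1_A$.
\end{proof}

\begin{lemma}\label{sparse}
Let $D\geq3$ and $\ell\geq1$. If $H$ is finite and $\ell$-separated, then
\[
\|f\|_H^2\lesssim\En_{N_{2\ell}(H)}(f)+\ell^{-D}\|f\|^2_{N_\ell(H)}.
\]
\end{lemma}

\begin{proof}
Let $x\in H$ and $r_i=2^{-i}\ell$ for $0\leq i\leq I$, where $1\leq r_I<2$. By Lemma \ref{poinc}(b), $|f_{x,r_i}-f_{x,r_{i+1}}|^2\lesssim r_i^{2-D}\En_{\Ba(x,2\ell)}(f)$ for $i<I$, and $|f(x)-f_{x,r_I}|^2\lesssim\En_{\Ba(x,2\ell)}(f)$. Since $\sum_ir_i^{1-D/2}\lesssim1$, we get
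\[
f(x)^2\lesssim\En_{\Ba(x,2\ell)}(f)+\ell^{-D}\|f\|^2_{\Ba(x,\ell)}.
\]
Sum over $x\in H$ and use the bounded overlap.
\end{proof}

The following lemma allows us to add boundary vertices without changing the underlying graph.

\begin{lemma}\label{drill}
Let $D\geq2$. There is $r_0=r_0(\Gamma)\geq1$ with the following property. Let $U$ be finite and connected, and let $H$ be $r_0$-separated with $N_{r_0}(H)\subset U$. Then $\Omega=U\setminus H$ is connected, $|\Omega|\asymp|U|$ and $\delta\Omega=\delta U\cup H$. Moreover, $\Omega$ and $U$ induce graphs with the same vertices and edges.
\end{lemma}

\begin{proof}
Every vertex of $\Gamma$ lies on a two-sided infinite geodesic, so all components of $V\setminus\{x\}$ are infinite. Suppose that there are at least two. For each integer $r\geq1$, each of them contains a ball of radius $r$ inside $\Ba(x,2r+1)$. Lemma \ref{poinc}(c), applied to one component, gives $r^{D-1}\lesssim d$, which is false for large $r$.

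So $V\setminus\{x\}$ is connected. By transitivity, there is $r_0\geq1$ such that the neighbours of any $x$ can be joined to one another within $\Ba(x,r_0)\setminus\{x\}$. A path in $U$ between points of $\Omega$ can therefore be diverted around each point of $H$, and $\Omega$ is connected. The other assertions hold because all neighbours of points of $H$ lie in $\Omega$.
\end{proof}

We now construct the sets that will play the role of cubes.

\begin{prop}\label{good}
For every $v\geq1$ there is a connected set $U$ such that $v\leq|U|\lesssim v$, $P(U)\lesssim|U|^{(D-1)/D}$ and
\begin{equation}\label{reliso}
P(A)\leq4D\,|E(A,U\setminus A)|\qquad\text{for all }A\subset U\text{ with }|A|\leq|U|/2 .
\end{equation}
\end{prop}

\begin{proof}
Let $\theta=1-\frac1{2D}$, and let $M$ be a large constant multiple of $v$. Choose $U$ to minimize $P(A)/|A|^\theta$ among non-empty sets with $|A|\leq M$; this ratio takes finitely many values. Let $q$ be the minimum and $m=|U|$.

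Take an integer $R\asymp M^{1/D}$ with $\beta(2R)\leq M$. Some integer $r\in[R,2R)$ has $|\delta\Ba(o,r)|\leq\beta(2R)/R$. Testing with this ball gives $q\lesssim M^{-1/(2D)}$, while \eqref{iso} gives $q\gtrsim m^{-1/(2D)}$. Hence $m\asymp M$, so that $m\geq v$ if $M/v$ is large enough. Also $P(U)=qm^\theta\lesssim m^{(D-1)/D}$.

Let $A\subset U$ have cardinality $1\leq a\leq m/2$. By minimality and concavity,
\[
P(U)-P(U\setminus A)\leq q\bigl(m^\theta-(m-a)^\theta\bigr)\leq\theta qa(m-a)^{\theta-1}\leq\theta qa^\theta\leq\theta P(A).
\]
Therefore
\[
2|E(A,U\setminus A)|=P(A)+P(U\setminus A)-P(U)\geq(1-\theta)P(A),
\]
which is \eqref{reliso}. Since $P(A)>0$, this also shows that $U$ is connected.
\end{proof}

Finally, let $D\leq2$. By Gromov's theorem \cite{Gromov} and the formula of Bass and Guivarc'h for the growth of nilpotent groups \cite{Bass}, $G$ has a subgroup of finite index isomorphic to $\Z^D$, which we identify with $\Z^D$. Choose a set $T\ni o$ of representatives of its right cosets, and write each $x\in G$ as $\pi(x)t$ with $\pi(x)\in\Z^D$ and $t\in T$. The fibres of $\pi$ have $|T|$ elements. Since $\pi(xs)=\pi(x)\pi(ts)$, we have
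\begin{equation}\label{proj}
|\pi(x)-\pi(y)|\lesssim\dist(x,y),\qquad\dist(x,\pi(x))\lesssim1.
\end{equation}

\section{Optimal upper bounds for $\sigma_k$ in Cayley graphs with polynomial growth}

For a graph with boundary $(\Gamma',B)$, put $\En(f)=\sum_{E'}|\nabla f|^2$ and $R(f)=\En(f)/\|f\|_B^2$. Then $\sigma_k$ is the minimum, over subspaces of $\R^{V'}$ of dimension $k+1$, of the maximum of $R$, where $R(f)=\infty$ if $f$ vanishes on $B$ (see \cite{HHW,Perrin}). We use three consequences, for $1\leq k<|B|$.
\begin{enumerate}
\item[(V1)] $\sigma_k\leq d$, because $R(f)\leq d$ for $f$ supported in $B$.
\item[(V2)] If $f_0,\dots,f_k$ have disjoint supports, then $\sigma_k\leq2\max_iR(f_i)$. Indeed, at most two of these functions vary along any edge.
\item[(V3)] If $\|f\|_B^2\leq K\En(f)$ on a subspace of codimension at most $k$, then $\sigma_k\geq1/K$. Indeed, this subspace meets the span of the first $k+1$ eigenfunctions non-trivially.
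\end{enumerate}

\subsection{Proof of Theorem \ref{thm1}}

We need the following result \cite[Theorem 1.1]{GNY}. For an annulus $A=\{x:r\leq\dist(x,a)<R\}$ with $0\leq r<R$, write $2A=\{x:r/2\leq\dist(x,a)<2R\}$.

\begin{prop}[Grigor'yan, Netrusov and Yau]\label{gny}
Let $X$ be a metric space whose balls are precompact, and in which every ball can be covered by $N$ balls of half the radius. Let $\nu$ be a finite non-zero Radon measure on $X$ without atoms. For every $m\geq1$ there are annuli $A_1,\dots,A_m$ such that the $2A_i$ are disjoint and $\nu(A_i)\geq c_0\nu(X)/m$, where $c_0>0$ depends only on $N$.
\end{prop}

\begin{proof}[Proof of (i) for $D\geq2$]
Write $n=|V'|$ and $b=|B|$. Give $X=V\times[0,1]$ the metric $\max\{\dist(x,y),|s-t|\}$. By polynomial growth, it has the covering property with $N\lesssim1$. Let $\nu$ be Lebesgue measure on $B\times[0,1]$, and let $m=2k+2$. If $c_0b/m<2$, then $k^{2/D}n^{(D-2)/D}/b\geq(k/b)^{2/D}\gtrsim1$, and (V1) suffices. So assume $c_0b/m\geq2$.

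Proposition \ref{gny} gives annuli with radii $r_i<R_i$ and centres in fibres $\{a_i\}\times[0,1]$. We discard these fibres, each of which has measure at most $1$. Then the sets
\[
Z_i=\{x\in V\setminus\{a_i\}:r_i/2\leq\dist(x,a_i)<2R_i\}
\]
are disjoint. With $\rho_i=\max\{r_i,1\}$, at least $c_0b/m-1\gtrsim b/k$ points $x\in B$ satisfy $\rho_i\leq\dist(x,a_i)<R_i$. In particular $R_i>1$. The function
\[
f_i(x)=\max\Bigl\{0,\ \min\Bigl\{1,\ \frac{2\dist(x,a_i)}{\rho_i}-1,\ 2-\frac{\dist(x,a_i)}{R_i}\Bigr\}\Bigr\}
\]
is supported in $Z_i$ and equals $1$ at these points. So $\|f_i\|_B^2\gtrsim b/k$. Moreover,
\[
\sum_E|\nabla f_i|^D\lesssim\rho_i^{-D}\beta(\rho_i+1)+R_i^{-D}\beta(2R_i+1)\lesssim1 .
\]
At least $k+1$ indices satisfy $|Z_i\cap V'|\leq n/k$. For these, $f_i$ varies along at most $dn/k$ edges of $E'$, and H\"older's inequality gives $\En(f_i)\lesssim(n/k)^{(D-2)/D}$. By (V2), $\sigma_k\lesssim k^{2/D}n^{(D-2)/D}/b$. Together with (V1), this proves (i).
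\end{proof}

\begin{proof}[Proof of (i) for $D=1$]
List $B$ as $y_1,\dots,y_b$ with $\pi(y_j)$ non-decreasing, and put $h(x)=|\{j:\pi(y_j)\leq\pi(x)\}|$. Then $j\leq h(y_j)<j+|T|$. If $x\sim x'$ and $h(x)<h(x')=j$, then $\pi(x)<\pi(y_j)\leq\pi(x')$. By \eqref{proj}, each $j$ arises from boundedly many such edges, and $h(x')-h(x)\lesssim1$.

Let $m=b/(k+1)$. By (V1) we may assume $m\geq10|T|$. The functions
\[
f_i=\max\{0,\ 1-|2h/m-2i-1|\},\qquad 0\leq i\leq k,
\]
have disjoint supports. Each is at least $1/2$ at $\gtrsim m$ points of $B$. Each varies along $\lesssim m$ edges, by $\lesssim1/m$ on each of them. So $R(f_i)\lesssim m^{-2}$, and (V2) applies.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $C_1$ be a large constant and $n\geq C_1b$. Put $n_0=n$ if $D\geq3$, and $n_0=C_1b$ if $D\leq2$. Let $R=\varepsilon_1n_0^{1/D}$ and $\ell=\varepsilon_2Rb^{-1/D}$. We choose the constants $\varepsilon_1,\varepsilon_2\in(0,1)$ so small that, as soon as $\ell\geq1$, we have $\beta(6R)\leq n_0$ and $\beta(R)\geq b\beta(\ell)$. We then choose $C_1$ so large that $\ell\geq1$.

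An $\ell$-net of $\Ba(o,R)$ has at least $b$ points. Let $B$ consist of $b$ of them. Let $V'$ be a connected set of $n$ vertices containing $\Ba(o,6R)$, and let $E'=E(V',V')$.

Fix $1\leq k<b$, and put $r=\min\{2R,C_2Rk^{-1/D}\}\geq1$, with $C_2$ a large constant. Then $\Ba(o,2R)$ is covered by at most $k$ balls of radius $r$ whose doubles lie in $V'$ and have bounded overlap. Indeed, we take the ball itself if $r=2R$, and the balls around an $r$-net of it otherwise. If $f$ has mean zero on each of these balls, Lemma \ref{poinc}(b) gives
\[
\|f\|^2_{\Ba(o,2R)}\lesssim r^2\En(f)\lesssim(n_0/k)^{2/D}\En(f).
\]
For $D\leq2$, this bounds $\|f\|_B^2$ by a constant times $(b/k)^{2/D}\En(f)$. For $D\geq3$, Lemma \ref{sparse} gives
\[
\|f\|_B^2\lesssim\Bigl(1+\frac bn\Bigl(\frac nk\Bigr)^{2/D}\Bigr)\En(f).
\]
In both cases we conclude by (V3).
\end{proof}

\subsection{Application to induced subgraphs}

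\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Let $v=|\Omega|$ and $b=|\delta\Omega|$. The induced graph has at most $(d+1)v$ vertices, so Theorem \ref{thm1} provides the first two terms of $\Psi$. It remains to show that
\[
\sigma_k\lesssim1/\rho,\qquad\text{where }\rho:=v^{1/D}k^{-1/(D-1)}.
\]
Let $\varepsilon\in(0,1)$ be a small constant, fixed below. By (V1) we may assume $\varepsilon\rho\geq1$. Put $r=\lfloor\varepsilon\rho\rfloor$, and consider the finite set
\[
W=\{x\in V:|\Omega\cap\Ba(x,r)|\geq\beta(r)/2\}.
\]

Suppose first that $|W|<v/2$. Then $1_\Omega(x)-(1_\Omega)_{x,r}>1/2$ at more than $v/2$ points, so Lemma \ref{poinc}(a) gives $b\gtrsim v/r$. By Theorem \ref{thm1},
\[
\sigma_k\lesssim k^{2/D}v^{-2/D}r\leq\rho^{-2}r\leq1/\rho .
\]

Suppose now that $|W|\geq v/2$. Let $Y$ be the set of points of $W$ with a neighbour outside $W$. The $r$ disjoint sets $\delta N_i(W)$, $0\leq i<r$, lie in $N_r(Y)$. By \eqref{iso}, $|N_r(Y)|\gtrsim rv^{(D-1)/D}$. If $Z$ is a $10r$-net of $Y$, then $N_r(Y)\subset N_{11r}(Z)$. Hence
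\[
|Z|\gtrsim r^{1-D}v^{(D-1)/D}\geq\varepsilon^{1-D}k,
\]
with an implicit constant independent of $\varepsilon$. We fix $\varepsilon$ so that $|Z|\geq k+1$.

Each $z\in Z$ lies in $W$ and has a neighbour outside $W$. So $\Ba(z,2r)$ contains at least $\beta(r)/2$ points of $\Omega$, and at least $\beta(r)/2$ points outside $\Omega$. By Lemma \ref{poinc}(c), $|\delta\Omega\cap\Ba(z,4r)|\gtrsim r^{D-1}$. The functions
\[
f_z=\max\{0,\min\{1,\,5-\dist(z,\cdot)/r\}\},\qquad z\in Z,
\]
have disjoint supports and satisfy $\En(f_z)\lesssim r^{D-2}$ and $\|f_z\|^2_{\delta\Omega}\gtrsim r^{D-1}$. By (V2), $\sigma_k\lesssim1/r\lesssim1/\rho$.
\end{proof}

\subsection{Optimality for induced subgraphs}

For Theorem \ref{thm2}(ii) it is enough to find $\Omega$ with $|\Omega|\asymp v$ and $|\delta\Omega|\asymp b$. Indeed, multiplying $v$ and $b$ by the same large constant preserves the hypothesis and changes $\Psi$ by a bounded factor.

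We first study the sets of Proposition \ref{good}.

\begin{lemma}\label{spectral}
Let $D\geq3$, let $U$ be as in Proposition \ref{good}, and put $m=|U|$ and $L=m^{1/D}$. Let $Y$ be the set of points of $U$ with a neighbour outside $U$. For every $j\geq1$ there is a subspace of $\R^U$ of codimension at most $2j-1$ on which
\[
\|f\|_U^2\lesssim L^2j^{-2/D}\En_U(f)\qquad\text{and}\qquad\|f\|_Y^2\lesssim Lj^{-1/(D-1)}\En_U(f).
\]
\end{lemma}

\begin{proof}
We write $|f|_p$ for the norm in $\ell^p(U)$.

\emph{Step 1: a heat kernel bound.} This is the classical argument of Nash \cite{Nash}. Let $g\geq0$ be supported on at most $m/2$ points of $U$. Applying \eqref{iso} and \eqref{reliso} to its level sets gives $|g|_{D/(D-1)}\lesssim\sum_{E(U,U)}|\nabla g|$. We apply this to $g^{2(D-1)/(D-2)}$ and use the Cauchy--Schwarz inequality. The result is $|g|_p^2\lesssim\En_U(g)$, where $p=2D/(D-2)$.

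Let $f$ have mean zero on $U$, and let $\mu$ be a median of $f$. Taking for $g$ the positive and negative parts of $f-\mu$, we get $|f|_p^2\leq4|f-\mu|_p^2\lesssim\En_U(f)$. By H\"older's inequality,
\begin{equation}\label{nash}
|f|_2^{2+4/D}\lesssim\En_U(f)\,|f|_1^{4/D}.
\end{equation}
Let $0=\lambda_0<\lambda_1\leq\dots\leq\lambda_{m-1}$ be the eigenvalues of the Laplacian $\triangle_U$ of the graph $(U,E(U,U))$, with orthonormal eigenfunctions $\phi_i$. For $x\in U$, the function $f_t=e^{-t\triangle_U}1_{\{x\}}-1/m$ has mean zero and $|f_t|_1\leq2$. So by \eqref{nash}, $\psi_x(t):=|f_t|_2^2$ satisfies $-\psi_x'=2\En_U(f_t)\gtrsim\psi_x^{1+2/D}$. Integration gives
\begin{equation}\label{heat}
\psi_x(t)=\sum_{i\geq1}e^{-2\lambda_it}\phi_i(x)^2\lesssim t^{-D/2}\qquad(t>0).
\end{equation}
If $j<m$, we sum over $x$ at $t=1/\lambda_j$ and find $\lambda_j\gtrsim(j/m)^{2/D}$. So the first inequality of the lemma holds for $f$ orthogonal to all $\phi_i$ with $i<j$. This remains true for $j\geq m$, when it forces $f=0$. We have imposed at most $j$ conditions, one of which is that $f$ has mean zero.

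\emph{Step 2: a trace inequality.} Every $A\subset U$ satisfies
\[
|A\cap Y|\lesssim|E(A,U\setminus A)|+|A|/L .
\]
For $|A|\leq m/2$ this follows from \eqref{reliso}, and otherwise from $|Y|\leq P(U)\lesssim m/L$. Applying it to the level sets of $f^2$ gives, for $0<r\leq L$,
\begin{equation}\label{trace}
\|f\|_Y^2\lesssim\|f\|_U\,\En_U(f)^{1/2}+L^{-1}\|f\|_U^2\lesssim r\,\En_U(f)+r^{-1}\|f\|_U^2 .
\end{equation}

\emph{Step 3: low and high frequencies.} Let $r=Lj^{-1/(D-1)}$, and let $F$ be the span of the $\phi_i$ with $0<\lambda_i\leq r^{-2}$. Write a function of mean zero as $f=f'+f''$, with $f'\in F$ and $f''\perp F$. Then $\En_U(f)=\En_U(f')+\En_U(f'')$ and $\|f''\|_U^2\leq r^2\En_U(f'')$. So \eqref{trace} gives $\|f''\|_Y^2\lesssim r\,\En_U(f)$.

On $F$, consider the non-negative quadratic form $\|\cdot\|_Y^2$ relative to the inner product $\En_U$. By \eqref{heat} and because $D\geq3$, its trace is
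\[
\sum_{x\in Y}\ \sum_{0<\lambda_i\leq r^{-2}}\frac{\phi_i(x)^2}{\lambda_i}\leq2e^2\sum_{x\in Y}\int_{r^2}^\infty\psi_x(t)\,dt\lesssim L^{D-1}r^{2-D}=jr .
\]
All but its $j-1$ largest eigenvalues are therefore $\lesssim r$. After imposing at most $j-1$ further conditions, we have $\|f'\|_Y^2\lesssim r\,\En_U(f)$. This proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii) for $D\geq3$]
Take $U$ from Proposition \ref{good}, with $m$, $L$ and $Y$ as above. Then $m\geq v\geq b$ and $|\delta U|\asymp L^{D-1}\lesssim b$. Put $\ell=r_0(m/b)^{1/D}\geq r_0$. We have
\[
|N_{2\ell}(Y)|\lesssim L^{D-1}\ell^D\lesssim mL^{D-1}/b .
\]
So there is a constant $C_3$ such that $|N_{2\ell}(Y)|\leq m/2$ whenever $b\geq C_3L^{D-1}$. In that case, let $H$ be an $\ell$-net of $U\setminus N_{2\ell}(Y)$. Then $N_{2\ell}(H)\subset U$ and $|H|\asymp m\ell^{-D}\asymp b$. If $b<C_3L^{D-1}$, let $H=\emptyset$. In both cases, Lemma \ref{drill} shows that $\Omega=U\setminus H$ is connected, that $|\Omega|\asymp v$, and that $\delta\Omega=\delta U\cup H$ has cardinality $\asymp b$.

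The graph induced by $\Omega$ contains every edge that meets $U$. Each point of $\delta U$ is adjacent to a point of $Y$, so $\|f\|^2_{\delta U}\lesssim\En(f)+\|f\|_Y^2$. Together with Lemma \ref{sparse}, this gives
\[
\|f\|^2_{\delta\Omega}\lesssim\En(f)+\|f\|_Y^2+\frac bm\|f\|_U^2 .
\]
We apply Lemma \ref{spectral} to $f|_U$ with $j=\lceil k/2\rceil$, so that $2j-1\leq k$. By (V3),
\[
\frac1{\sigma_k(\Omega)}\lesssim1+\frac{v^{1/D}}{k^{1/(D-1)}}+\frac{b}{k^{2/D}v^{(D-2)/D}}\lesssim\frac1{\Psi(k,v,b)}.\qedhere
\]
\end{proof}

Lemma \ref{sparse} fails in dimension two, so there we place the holes along lines.

\begin{proof}[Proof of Theorem \ref{thm2}(ii) for $D=2$]
It suffices to obtain $\sigma_k\gtrsim k/b$. Choose powers of two $1\leq\ell\leq L$ with $L^2\asymp v$ and $\ell\asymp v/b$. Let $Q=\{1,\dots,L\}^2\subset\Z^2\subset G$. Let $\Sigma$ be the union of the four sides of $Q$ and of the rows of $Q$ whose index is divisible by $\ell$. Then $|\Sigma|\asymp L^2/\ell\asymp b$.

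Fix an integer constant $r_1\geq r_0$ which bounds both $\dist(x,\pi(x))$ and the distance in $\Gamma$ between nearest neighbours of $\Z^2$. Then $U=N_{r_1}(Q)$ is connected and $|U|\asymp v$. Let $H$ be an $r_0$-net of $\Sigma$, so that $|H|\asymp b$. Lemma \ref{drill} applies to $\Omega=U\setminus H$.

A point $x\in\delta U$ is at distance $r_1+1$ from some $z\in Q$, and $\pi(x)\notin Q$. By \eqref{proj}, $|z-\pi(x)|\lesssim1$, so $z$ is at bounded distance in $\Z^2$ from a side of $Q$. Thus $x$ is joined to a side of $Q$ by a path of bounded length in the induced graph. In particular $|\delta U|\lesssim L\lesssim b$, and so $|\delta\Omega|\asymp b$.

Let $\mathcal D_q(f)$ denote the energy of $f$ on a square $q\subset Q$ for the usual edges of $\Z^2$. We apply the Cauchy--Schwarz inequality along the paths just found, and along geodesics of $\Gamma$ between nearest neighbours in $Q$. All these paths have bounded length, and each edge lies on boundedly many of them. Hence
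\begin{equation}\label{reduce}
\|f\|^2_{\delta\Omega}\lesssim\En(f)+\|f\|_\Sigma^2,\qquad\mathcal D_Q(f)\lesssim\En(f).
\end{equation}

For a power of two $r\in[1,L]$, divide $Q$ into squares of side $r$, and put $w(r)=r+r^2/\ell$. The number of squares that meet $\Sigma$ is $(L/r)^2$ if $r\geq\ell$, and is $\lesssim L^2/(\ell r)$ if $r<\ell$. In both cases it is $\lesssim b/w(r)$. Choose the smallest $r$ for which this number is at most $k$; it exists because $r=L$ qualifies. If $r>1$, minimality gives $w(r)\leq4w(r/2)\lesssim b/k$. If $r=1$, then $w(r)\leq2\lesssim b/k$.

Suppose that $f$ has mean zero on each square $q$ that meets $\Sigma$. Let $I$ be a row or a column of $q$. Averaging along the lines perpendicular to $I$, and then using the Poincar\'e inequality on $q$, we get
\[
\|f\|_I^2\lesssim r^{-1}\|f\|_q^2+r\mathcal D_q(f)\lesssim r\mathcal D_q(f).
\]
The set $\Sigma\cap q$ consists of $\lesssim1+r/\ell$ rows and columns of $q$. So $\|f\|_\Sigma^2\lesssim w(r)\mathcal D_Q(f)$. By \eqref{reduce} and (V3), $1/\sigma_k\lesssim1+w(r)\lesssim b/k$.
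\end{proof}

\begin{remark}
The assumption $D\geq2$ cannot be dropped from the construction. In the standard Cayley graph of $\Z$, every finite connected set has exactly two boundary vertices.
\end{remark}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
In the following weighted geometric mean of the last two terms of $\Psi$, the volume cancels:
\begin{equation}\label{mean}
\Bigl(\frac{k^{2/D}v^{(D-2)/D}}{b}\Bigr)^{\frac1{D-1}}\Bigl(\frac{k^{1/(D-1)}}{v^{1/D}}\Bigr)^{\frac{D-2}{D-1}}=\frac{k^\gamma}{b^{1/(D-1)}}.
\end{equation}
This and Theorem \ref{thm2}(i) give the upper bound. The two terms are equal when $v=b^{D/(D-1)}k^{-(D-2)/(D-1)^2}$. Since $1\leq k<b$, this value satisfies $v^{(D-1)/D}\leq b\leq v$. Theorem \ref{thm2}(ii) gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The upper bound is contained in Theorem \ref{thm2}(i). For the lower bound, apply Theorem \ref{thm2}(ii) with $v'=\max\{v,(k+1)^{D/(D-1)}\}$ and $b=(v')^{(D-1)/D}$. Since $2/D\geq1/(D-1)$, the second term of $\Psi(k,v',b)$ is at least the third. The third is $\asymp\min\{1,k^{1/(D-1)}v^{-1/D}\}$.
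\end{proof}

\section{Application to Euclidean domains}

In this section, balls and neighbourhoods are Euclidean, and implicit constants depend only on $D$. The statements (V2) and (V3) hold in $H^1(\Omega)$, with the Rayleigh quotient $\int_\Omega|\nabla f|^2/\int_{\partial\Omega}f^2$.

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm3}]
By scaling, assume $|\Omega|=1$. Let $r=\varepsilon k^{-1/(D-1)}$, with $\varepsilon\in(0,1)$ a small constant. The function $u(x)=|\Omega\cap\Ba(x,r)|/|\Ba(x,r)|$ is continuous, has compact support, and satisfies $\int|u-1_\Omega|\leq r|\partial\Omega|$. Let $W=\{u\geq1/2\}$.

If $|W|<1/2$, then $r|\partial\Omega|\geq1/4$. So \eqref{CEG} gives $\sigma_k\lesssim k^{2/D}r\leq k^{1/(D-1)}$.

If $|W|\geq1/2$, the Brunn--Minkowski inequality gives
\[
|N_r(\partial W)|\geq|N_r(W)|-|W|\gtrsim r.
\]
Hence a $4r$-net of $\partial W$ has $\gtrsim r^{1-D}=\varepsilon^{1-D}k$ points, which is at least $k+1$ if $\varepsilon$ is small. At each point $z$ of the net, $u(z)=1/2$. The relative isoperimetric inequality in a ball then gives $|\partial\Omega\cap\Ba(z,r)|\gtrsim r^{D-1}$. The functions $\max\{0,\min\{1,2-|x-z|/r\}\}$ have disjoint supports and Rayleigh quotients $\lesssim1/r$. So again $\sigma_k\lesssim k^{1/(D-1)}$.

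This proves the first bound. The second follows from the first, \eqref{CEG} and \eqref{mean}.
\end{proof}

\begin{proof}[Proof of optimality in Theorem \ref{thm3}]
For $j\geq1$, the $j$-th non-zero Steklov eigenvalue of the unit ball $\mathbb B$ is $\asymp j^{1/(D-1)}$, and its $j$-th non-zero Neumann eigenvalue is $\asymp j^{2/D}$. So $\mathbb B$ attains the first bound, and also the second if $D=2$ or $k=1$.

Let $D\geq3$ and $k\geq2$, and put $A=k^{2/D-1/(D-1)}\geq1$. For $\ell>0$, define $s$ by $s^{D-1}=A\ell^D$. Choose $\ell\leq1/4$ so small that $s\leq\ell/4$ and $s\leq k^{-1/(D-1)}$. Let $\Omega$ be obtained from $\mathbb B$ by removing the closed balls $\Ba(z,s)$ with $z\in2\ell\Z^D$ and $|z|\leq1/2$. There are $\asymp\ell^{-D}$ holes, so $|\partial\Omega|\asymp A$.

Extend $f\in H^1(\Omega)$ harmonically into the holes, and call the extension $\tilde f$. Its energy in $\Ba(z,s)$ is at most a constant times the energy of $f$ in $\Ba(z,2s)\setminus\Ba(z,s)$. By scale invariance, the constant depends only on $D$. Thus $\int_{\mathbb B}|\nabla\tilde f|^2\lesssim\int_\Omega|\nabla f|^2$.

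For almost every unit vector $\omega$ and all $t\in[\ell/2,\ell]$, the Cauchy--Schwarz inequality gives
\[
f(z+s\omega)^2\leq2f(z+t\omega)^2+\frac{2s^{2-D}}{D-2}\int_s^\ell|\nabla f(z+\tau\omega)|^2\tau^{D-1}\,d\tau .
\]
Multiply by $s^{D-1}$, integrate over $\omega$, average over $t$ and sum over $z$. The balls $\Ba(z,\ell)$ have disjoint interiors and lie in $\mathbb B$, so we obtain
\[
\int_{\partial\Omega}f^2\lesssim\int_{\partial\mathbb B}\tilde f^2+s\int_\Omega|\nabla f|^2+A\int_{\mathbb B}\tilde f^2 .
\]
Let $j=\lfloor k/2\rfloor$. We require $\tilde f$ to be orthogonal in $L^2(\partial\mathbb B)$ to the first $j$ Steklov eigenfunctions of $\mathbb B$, and in $L^2(\mathbb B)$ to the first $j$ Neumann eigenfunctions, the constants being included in both lists. These are at most $k$ linear conditions on $f$. Under them,
\[
\int_{\partial\Omega}f^2\lesssim\bigl(j^{-1/(D-1)}+s+Aj^{-2/D}\bigr)\int_\Omega|\nabla f|^2\lesssim k^{-1/(D-1)}\int_\Omega|\nabla f|^2 .
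\]
Therefore $\sigma_k(\Omega)|\partial\Omega|^{1/(D-1)}\gtrsim(kA)^{1/(D-1)}=k^\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bass} H. Bass, The degree of polynomial growth of finitely generated nilpotent groups, \emph{Proc. London Math. Soc.} 25 (1972), 603--614.

\bibitem{BBG} B. Bogosel, D. Bucur and A. Giacomini, Optimal shapes maximizing the Steklov eigenvalues, \emph{SIAM J. Math. Anal.} 49 (2017).

\bibitem{Brock} F. Brock, An isoperimetric inequality for eigenvalues of the Stekloff problem, \emph{Z. Angew. Math. Mech.} 81 (2001), 69--71.

\bibitem{CEG} B. Colbois, A. El Soufi and A. Girouard, Isoperimetric control of the Steklov spectrum, \emph{J. Funct. Anal.} 261 (2011), 1384--1399.

\bibitem{CGGS} B. Colbois, A. Girouard, C. Gordon and D. Sher, Some recent developments on the Steklov eigenvalue problem, \emph{Rev. Mat. Complut.} 37 (2024), 1--161.

\bibitem{CSC} T. Coulhon and L. Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es, \emph{Rev. Mat. Iberoamericana} 9 (1993), 293--314.

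\bibitem{GHL} A. Girouard, A. Henrot and J. Lagac\'e, From Steklov to Neumann via homogenisation, \emph{Arch. Ration. Mech. Anal.} 239 (2021), 981--1023.

\bibitem{GP} A. Girouard and I. Polterovich, Spectral geometry of the Steklov problem, \emph{J. Spectr. Theory} 7 (2017), 321--359.

\bibitem{GNY} A. Grigor'yan, Y. Netrusov and S.-T. Yau, Eigenvalues of elliptic operators and geometric applications, \emph{Surveys in Differential Geometry} IX (2004), 147--217.

\bibitem{Gromov} M. Gromov, Groups of polynomial growth and expanding maps, \emph{Publ. Math. IH\'ES} 53 (1981), 53--78.

\bibitem{GW} P. Gu and Y. Wan, Isodiametric-type upper bounds for Steklov eigenvalues, arXiv:2608.30807.

\bibitem{HH} W. Han and B. Hua, Steklov eigenvalue problem on subgraphs of integer lattices, \emph{Comm. Anal. Geom.} 31 (2023); arXiv:1902.05831.

\bibitem{HHW} B. Hua, Y. Huang and Z. Wang, First eigenvalue estimates of Dirichlet-to-Neumann operators on graphs, \emph{Calc. Var. Partial Differential Equations} 56 (2017), 178.

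\bibitem{LG} C. Le Coz and A. Gournay, Separation profiles, isoperimetry, growth and compression, arXiv:1910.11733.

\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{Perrin} H. Perrin, Isoperimetric upper bound for the first eigenvalue of discrete Steklov problems, \emph{J. Geom. Anal.} 31 (2021); arXiv:2002.08751.

\bibitem{PS} L. Provenzano and J. Stubbe, Weyl-type bounds for Steklov eigenvalues, \emph{J. Spectr. Theory} 9 (2019), 349--377.

\bibitem{Tschanz} L. Tschanz, Upper bounds for Steklov eigenvalues of subgraphs of polynomial growth Cayley graphs, \emph{Ann. Global Anal. Geom.} 61 (2022); arXiv:2101.04402.

\bibitem{ZZ} X. Zhan and J.-X. Zhou, A transfer principle for Steklov eigenvalue estimates of graphs, arXiv:2608.17264.

\end{thebibliography}

\end{document}
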